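\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Non-asymptotic large deviations for SPDEs with L\'evy noise]{Non-asymptotic large deviations with optimal radius for locally monotone SPDEs driven by L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

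\begin{document}

\begin{abstract}
Wu, Zhai and Zhu proved a Freidlin--Wentzell large deviation principle (LDP), with rate function $I$, for locally monotone SPDEs driven by multiplicative L\'evy noise. We show that both Freidlin--Wentzell estimates hold for every noise intensity $\e\le1$, with no error in the exponent:
\[
\PP\big(\dist(X^\e,\{I\le s\})>\delta\big)\le e^{-s/\e},\qquad
\PP\big(\|X^\e-\phi\|_\infty\le\delta\big)\ge\tfrac12e^{-I(\phi)/\e}\quad(I(\phi)\le s).
\]
Under their hypotheses one can take $\delta=C\sqrt\e$, uniformly for bounded levels and bounded initial data. More generally, we allow fully local monotone drifts and jumps with a single exponential moment. We give an explicit radius $\delta$ and prove that it is optimal, up to a constant factor, for every distribution of the jump sizes, every $\e$ and every $s$. No compact embedding is used.

As applications, we recover the LDP under weaker assumptions and obtain the rate of convergence $\sqrt\e$ in the Laplace principle.

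\medskip\noindent
{\bf Keywords:} Freidlin--Wentzell estimates; non-asymptotic bounds; L\'evy noise; locally monotone; stochastic partial differential equations
\end{abstract}

\maketitle

\section{Introduction}

The Freidlin--Wentzell theory \cite{FW} estimates the probabilities of rare trajectories of a system $X^\e$ with small noise by means of a rate function $I$. In its classical form it says that, for fixed $s,\delta,\gamma>0$ and $I(\phi)\le s$,
\begin{equation}\label{classical}
\PP\big(\dist(X^\e,\{I\le s\})>\delta\big)\le e^{-(s-\gamma)/\e},\qquad
\PP\big(\dist(X^\e,\phi)\le\delta\big)\ge e^{-(I(\phi)+\gamma)/\e}
\end{equation}
once $\e$ is small enough. This gives no information at a prescribed $\e$. It also leaves open how fast the radius $\delta$ and the loss $\gamma$ may tend to zero.

For $X^\e=\sqrt\e\,G$, with $G$ a centred Gaussian vector, much more is known. Borell's isoperimetric inequality \cite{Bo} and the Cameron--Martin formula give \eqref{classical} for all $\e$, with $\gamma=0$, $\delta=C\sqrt\e$ and a factor $\frac12$ in the lower bound; see \cite{BAL} for the isoperimetric approach to large deviations. These tools are not available for L\'evy noise. Moreover, the radius must now depend on the tails of the jumps, since one large jump takes $X^\e$ away from all continuous paths.

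Large deviations for evolution equations with L\'evy noise go back to \cite{RZ,SZ}. Most later work uses the weak convergence approach of \cite{BDM,BCD}. Xiong and Zhai \cite{XZ} treated locally monotone equations in a compact Gelfand triple. Kumar and Mohan \cite{KM} treated the fully local monotone class of \cite{RSZ}, with an additional Wiener noise, and Ganguly and Sundar \cite{GS} recently obtained large and moderate deviations for fluid models. Both papers also use compact triples. Wu, Zhai and Zhu \cite[Theorem 3.7]{WZZ} removed compactness from \cite{XZ}, thereby covering $p$-Laplace, Burgers type, 2D Navier--Stokes and non-Newtonian fluid equations in unbounded domains. These LDPs are asymptotic statements without a rate. Finer asymptotics for jump processes have been studied in finite dimensions, under smoothness and non-degeneracy assumptions; see \cite{Ya,PS}. For SPDEs with Gaussian noise, Bai, Feng and Zhao \cite[Section 2]{BFZ} have an upper bound valid on a fixed interval of $\e$, with a fixed radius and with $\{I\le 2s\}$ in place of $\{I\le s\}$.

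Our main result, Theorem \ref{main}, extends the two Gaussian inequalities to nonlinear SPDEs with multiplicative jump noise. It improves \cite[Theorem 3.7]{WZZ} in three ways.

First, under the hypotheses of \cite{WZZ}, \eqref{classical} holds for every $\e\le1$ with $\gamma=0$ and $\delta=C\sqrt\e$, again with a factor $\frac12$ in the lower bound. The distance is the uniform one, and $C$ is uniform over bounded levels and bounded initial data.

Second, the drift may be fully local monotone, and the square-exponential integrability of the jumps is replaced by one exponential moment. The radius is then $Cr(\e,s)$, with $r$ given by \eqref{radius}. It tends to zero with $\e$ exactly when the bound on the jumps has all exponential moments, and the LDP follows in that case.

Third, the radius is optimal. For every distribution of the jump sizes, every $\e$, every $s$ and every $\delta<r(\e,s)/4$, there is an equation for which the probability in the lower bound is zero (Theorem \ref{opt}).

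The proof works directly with changes of measure. We condition on a rare event and use the resulting jump intensity as a control. This is the idea behind the variational formula of \cite{BDM}; see also \cite{Le,KL}. We then compare the solution with the skeleton driven by the same control, as in \cite{MSZ,LSZZ} and \cite[Section 6]{WZZ}. The new difficulty is that the cost of this control is at most $s$ only on average, and for Poisson noise it need not concentrate around its mean. We show that a multiscale, anticipating modification of the control brings its cost below $s$ while moving the skeleton by only $O(r(\e,s))$. For the lower bound we use the geometric interpolation familiar from Hoeffding's bound in hypothesis testing \cite{Ho}.

Section \ref{sec2} fixes the setting. Section \ref{sec3} states the results and reduces the main theorem to three claims. Section \ref{sec4} deals with the skeleton equation, and the claims are verified in Sections \ref{sec5}--\ref{sec7}. Section \ref{sec8} proves the corollaries and the optimality statements.

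\section{Preliminaries}\label{sec2}

Fix $T>0$, a locally compact Polish space $Z$, compact sets $Z_n\uparrow Z$, and a Borel measure $\nu$ on $Z$ that is finite on compact sets. Put $Z_T=[0,T]\times Z$ and $\nu_T=dt\otimes\nu$. Given $\e>0$, let $(\Omega,\mathcal F,\mathbb F,\PP)$ be a stochastic basis satisfying the usual conditions. Let $N$ be an $\mathbb F$-Poisson random measure on $Z_T$ with compensator
\[
\mu:=\e^{-1}\nu_T,
\]
and let $\widetilde N=N-\mu$. Integrals against $\nu_T$, $\mu$ or $N$ are over $Z_T$ unless a domain is shown. For these measures, $\int_0^t$ means the integral over $(0,t]\times Z$.

Let $V\subset H\subset V^*$ be a Gelfand triple. Here $H$ is a separable Hilbert space with norm $\|\cdot\|$, and $V$ is a separable reflexive Banach space embedded densely and continuously in $H$. Both the duality and the inner product are written $\la\cdot,\cdot\ra$. For $\phi$ in the Skorokhod space $D([0,T];H)$ let $\|\phi\|_\infty=\sup_t\|\phi_t\|$. From now on $\dist$ refers to this norm. Fix $\alpha>1$ and put $\alpha'=\alpha/(\alpha-1)$.

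For measurable maps $\cA:[0,T]\times V\to V^*$ and $f:[0,T]\times H\times Z\to H$ we study
\begin{equation}\label{spde}
dX^\e_t=\cA(t,X^\e_t)\,dt+\e\int_Zf(t,X^\e_{t-},z)\,\widetilde N(dz,dt),\qquad X_0^\e=x\in H.
\end{equation}

\begin{definition}
A solution of \eqref{spde} is an adapted c\`adl\`ag $H$-valued process, on some basis as above, whose paths lie in $L^\alpha([0,T];V)$ and satisfy the integrated form of \eqref{spde} in $V^*$, almost surely.
\end{definition}

Since $X^\e_{t-}\in V$ for almost every $t$, we may and do set $f(t,v,z)=0$ for $v\notin V$. We often omit the arguments $t$ and $z$. Three standard facts will be used.

\smallskip
{\bf (F1)} (Energy identity, \cite{GK,GSi}.) Let $U$ be adapted and c\`adl\`ag in $H$, with paths in $L^\alpha([0,T];V)$. Suppose $U_t=U_0+\int_0^t(a+b)\,d\tau+M_t$, where $a$ and $b$ are progressive with paths in $L^{\alpha'}([0,T];V^*)$ and $L^1([0,T];H)$, and $M$ is a locally square integrable $H$-valued martingale. Then
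\[
\|U_t\|^2=\|U_0\|^2+2\int_0^t\la a+b,U\ra\, d\tau+2\int_0^t\la U_-,dM\ra+[M]_t .
\]
A function in $L^\alpha([0,T];V)\cap L^\infty([0,T];H)$ that has such a representation with $M=0$ is continuous in $H$. Also, It\^o's formula shows that for every concave $C^2$ function $\chi$ on $[0,\infty)$,
\begin{equation}\label{concave}
\chi(\|U_t\|^2)\le\chi(\|U_0\|^2)+\int_0^t\chi'(\|U_-\|^2)\,d\|U\|^2 .
\end{equation}

{\bf (F2)} (Girsanov's theorem, \cite[Theorem III.3.17]{JS}.) If $\PP'\ll\PP$, there is a predictable $\psi:\Omega\times Z_T\to[0,\infty)$ such that $N$ has compensator $\psi\mu$ under $\PP'$. We call $\psi$ the \emph{intensity} of $\PP'$, and write $\EE'$ for the expectation under $\PP'$.

\smallskip
{\bf (F3)} (Exponential supermartingale.) If $\PP'$ has intensity $\psi$, and $h$ is bounded and predictable with $\int|h|\psi\,d\mu<\infty$ $\PP'$-a.s., then
\[
\EE'\exp\Big(\int h\,dN-\int(e^h-1)\psi\,d\mu\Big)\le1 .
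\]
Suppose that $\PP'=\PP$ and that $h$ is deterministic and supported in some $[0,T]\times Z_n$. Then equality holds, and the exponential is the density of a probability measure with intensity $e^h$.

\section{Hypotheses and main result}\label{sec3}

For $y\ge0$ put
\[
\Phi(y)=e^y-1-y,\qquad \ell(y)=y\log y-y+1,\qquad \kappa(y)=\min\{y,y^2\}.
\]
Let $\theta,\varpi>0$, let $F\in L^1([0,T];\mathbb R_+)$, and let $\beta:\mathbb R_+\to\mathbb R_+$ be nondecreasing. Define
\[
\rho_t(v)=(F_t+\|v\|_V^\alpha)\,\beta(\|v\|).
\]
We assume the following for all $t\in[0,T]$, $u,v,w\in V$ and $z\in Z$.
\begin{itemize}
\item[\bf(A1)] (Hemicontinuity) $\lambda\mapsto\la\cA(t,u+\lambda v),w\ra$ is continuous.
\item[\bf(A2)] (Fully local monotonicity)
\[
2\la\cA(t,u)-\cA(t,v),u-v\ra\le(\rho_t(u)+\rho_t(v))\|u-v\|^2.
\]
\item[\bf(A3)] (Coercivity) $2\la\cA(t,v),v\ra+\theta\|v\|_V^\alpha\le F_t(1+\|v\|^2)$.
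\item[\bf(A4)] (Growth) $\|\cA(t,v)\|_{V^*}^{\alpha'}\le\rho_t(v)$.
\item[\bf(A5)] $\|f(t,v,z)\|\le L(t,z)(1+\|v\|)$, where $0<\int\Phi(\varpi L)\,d\nu_T<\infty$.
\item[\bf(A6)] If $u\ne v$, then
\[
\int_Z\Phi\Big(\varpi\frac{\|f(t,u,z)-f(t,v,z)\|}{\|u-v\|}\Big)\nu(dz)\le\rho_t(u)+\rho_t(v).
\]
\end{itemize}
For $L$ as in (A5) and $\gamma\in[1,2]$, write $L\in\mathcal H_\gamma$ if $\int L^2e^{aL^\gamma}d\nu_T<\infty$ for some $a>0$. Write $L\in\mathcal H^\infty$ if $\int\Phi(\lambda L)\,d\nu_T<\infty$ for all $\lambda>0$. Then $\mathcal H_2\subset\mathcal H^\infty\subset\mathcal H_1$, and (A5) only requires $L\in\mathcal H_1$.

\begin{remark}
Hypotheses (H1)--(H7) of \cite{WZZ} imply (A1)--(A6) with $L=L_f\in\mathcal H_2$. To see this, take $\varpi=\varpi_0$, take $\beta$ of polynomial growth, and add $1+\int_Z\Phi(\varpi_0G_f)\,d\nu$ to $F$. In that case \eqref{spde} has a unique solution, by \cite{BLZ} and \cite[Proposition 3.2]{WZZ}. We do not study the existence of solutions to \eqref{spde} under (A1)--(A6). Our estimates hold for every solution, and uniqueness is not used.
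\end{remark}

For measurable $g:Z_T\to[0,\infty)$ let $Q(g)=\int\ell(g)\,d\nu_T$. If $Q(g)<\infty$, the skeleton equation
\begin{equation}\label{skel}
Y^g_t=x+\int_0^t\cA(\tau,Y^g_\tau)\,d\tau+\int_0^tf(\tau,Y^g_\tau,z)(g(\tau,z)-1)\,d\nu_T
\end{equation}
has a unique solution, by Proposition \ref{propskel}. With $\inf\emptyset=\infty$, set
\[
I(\phi)=\inf\{Q(g):Y^g=\phi\},\qquad \cK(s)=\{\phi:I(\phi)\le s\}\subset C([0,T];H).
\]
This is the rate function of \cite{WZZ}. Since $\cK(s)$ is separable, $\dist(X^\e,\cK(s))$ is measurable. For $\e,s>0$ define the radius
\begin{equation}\label{radius}
r(\e,s)=\inf\Big\{r>0:\int\Big[\exp\Big(\frac s\e\,\kappa\Big(\frac{\e L}r\Big)\Big)-1\Big]d\nu_T\le s\Big\}.
\end{equation}

\begin{lemma}\label{lemr}
Under {\rm(A5)}, $r(\e,s)$ is positive, finite and nondecreasing in $s$, and the infimum is attained. If $L\in\mathcal H_\gamma$, there is $C_L$ such that
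\begin{equation}\label{rbound}
r(\e,s)\le C_L\big(\sqrt\e+\e^{1-1/\gamma}s^{1/\gamma}\big)\qquad\text{for all }\e,s>0.
\end{equation}
For fixed $s$ and $\e\to0$, we have $r(\e,s)\to0$ if and only if $L\in\mathcal H^\infty$, and $r(\e,s)=O(\sqrt\e)$ if and only if $L\in\mathcal H_2$.
\end{lemma}

\begin{proof}
Let $r$ be the right side of \eqref{rbound}. Since $\kappa(y)\le\min\{y^2,y^\gamma\}$ and $e^y-1\le ye^y$, the integrand in \eqref{radius} is at most $sC_L^{-2}L^2\exp((L/C_L)^\gamma)$. This gives \eqref{rbound} for large $C_L$. The case $\gamma=1$ gives finiteness, with $C_L$ depending only on $\varpi$ and $\int\Phi(\varpi L)\,d\nu_T$. Positivity and attainment follow from monotone convergence. Monotonicity holds because $(e^{sy}-1)/s$ increases with $s$.

The exponent in \eqref{radius} equals $s\min\{L/r,\e L^2/r^2\}$. If $L\in\mathcal H^\infty$, the integral is therefore $O(\e)$ for each fixed $r$, so $r(\e,s)\to0$. Conversely, $r(\e,s)\le r$ implies $\int_{\{L>r/\e\}}e^{sL/r}d\nu_T<\infty$, so $r(\e,s)\to0$ forces $L\in\mathcal H^\infty$. Finally, if $r(\e,s)\le C\sqrt\e$ for small $\e$, Fatou's lemma gives $\int(e^{sL^2/C^2}-1)\,d\nu_T\le s$.
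\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Assume {\rm(A1)--(A6)} and let $R\ge1$. There is a constant $C$, depending only on $R$, $\theta$, $\varpi$, $\beta$, $\|F\|_{L^1}$ and $\int\Phi(\varpi L)\,d\nu_T$, with the following property. Let $\e\in(0,1]$, $s\in(0,R]$, $\|x\|\le R$ and $\delta=Cr(\e,s)$. Then every solution of \eqref{spde} satisfies
\begin{align}
\PP\big(\dist(X^\e,\cK(s))>\delta\big)&\le e^{-s/\e},\label{U}\\
\PP\big(\|X^\e-\phi\|_\infty\le\delta\big)&\ge\tfrac12\,e^{-I(\phi)/\e}\qquad\text{for all }\phi\in\cK(s).\label{L}
\end{align}
In particular, under the hypotheses of \cite{WZZ} both inequalities hold with $\delta=C'\sqrt\e$, where $C'$ does not depend on $\e$, $s$ or $x$ in these ranges.

Suppose in addition that $\la\cA(t,u)-\cA(t,v),u-v\ra\le0$ for all $t,u,v$, and that $f=f(t,z)$ with $\|f\|\le L$. Then \eqref{U} and \eqref{L} hold for all $\e,s>0$ and all $x\in H$, with an absolute constant $C$.
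\end{theorem}

\begin{proof}
Fix $\e$ and $s$. Here and in Sections \ref{sec5}--\ref{sec7} we write
\[
X=X^\e,\qquad r=r(\e,s),\qquad p=s/\e,\qquad\Lambda=\e L/r,
\]
\[
\cE(g)=\int\ell(g)\,d\mu=\frac{Q(g)}\e,\qquad
\Delta(g,g')=\int\Lambda|g-g'|\,d\mu=\frac1r\int L|g-g'|\,d\nu_T .
\]
By Lemma \ref{lemr},
\begin{equation}\label{norm}
\int\big(e^{p\kappa(\Lambda)}-1\big)\,d\mu\le p .
\end{equation}
The letter $c$ denotes absolute constants, while $C,C_0,C_1,\dots$ may depend on the quantities listed in the theorem. Proposition \ref{propskel} gives
\begin{equation}\label{lip}
\|Y^g-Y^{g'}\|_\infty\le C_0\,r\,\Delta(g,g')\qquad\text{if }\cE(g),\cE(g')\le40p .
\end{equation}
We shall verify the following claims, in which $c_0$ is an absolute constant.
\begin{itemize}
\item[\bf(FW1)] Let $\PP'\ll\PP$ have intensity $\psi$ with $\EE'\cE(\psi)\le2p$. Then, on an event of $\PP'$-probability at least $3/4$,
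\[
\cE(\psi)\le40p\qquad\text{and}\qquad\|X-Y^\psi\|_\infty\le C_1r .
\]
\item[\bf(FW2)] Let $\PP(B)\ge e^{-p}$, and let $\psi$ be the intensity of $\PP'=\PP(\cdot\,|B)$. Then $\EE'\cE(\psi)\le p$. Moreover, for every $\omega$ in an event of $\PP'$-probability at least $1/2$, there is $g$ with $\cE(g)\le p$ and $\Delta(\psi(\omega),g)\le c_0$.
\item[\bf(FW3)] Let $\cE(g)\le2p$. Then there is $\PP'\ll\PP$ with deterministic intensity $\psi$ such that $\cE(\psi)\le\cE(g)$, $\Delta(\psi,g)\le c_0$ and $\PP'\big(d\PP'/d\PP\le e^{\cE(g)}\big)\ge3/4$.
\end{itemize}
Take $\delta=(C_1+c_0C_0)r$.

Suppose that $B=\{\dist(X,\cK(s))>\delta\}$ has probability larger than $e^{-p}$. Apply (FW2) and (FW1) to $\PP(\cdot\,|B)$. The two events have a common point $\omega\in B$. By \eqref{lip}, there is then $g$ with $Q(g)\le s$ and $\|X(\omega)-Y^g\|_\infty\le\delta$. This contradicts $\omega\in B$ and proves \eqref{U}.

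Let $\phi\in\cK(s)$, and choose $g$ with $Y^g=\phi$ and $Q(g)\le2s$. Take $\PP'$ from (FW3). By (FW1) and \eqref{lip}, the event
\[
\{\|X-\phi\|_\infty\le\delta\}\cap\{d\PP'/d\PP\le e^{\cE(g)}\}
\]
has $\PP'$-probability at least $1/2$. Its $\PP$-probability is therefore at least $\frac12e^{-Q(g)/\e}$. Optimizing over $g$ proves \eqref{L}.

For monotone drift and additive noise, $C_0$ and $C_1$ are absolute and no restriction on $\e,s,x$ is needed; see Remark \ref{additive}.
\end{proof}

The next three results are proved in Section \ref{sec8}. The first shows that the radius cannot be reduced by more than a constant factor, even if one only asks for a positive probability in \eqref{L}. Note that attaching an independent label to each jump does not change $r(\e,s)$.

\begin{theorem}\label{opt}
Let $0\le L\in L^2(\nu_T)$, $\e,s>0$ and $0<\delta<r(\e,s)/4$. Then there is $d\in\mathbb N$ with the following property. Equip $Z\times\{1,\dots,d\}$ with the product of $\nu$ and the uniform distribution. There is a coefficient $f(t,z,i)\in\mathbb R^{d+1}$ with $\|f(t,z,i)\|\le L(t,z)$ such that, for $\cA=0$, $x=0$ and some $\phi\in\cK(s)$,
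\[
\PP\big(\|X^\e-\phi\|_\infty\le\delta\big)=0 .
\]
\end{theorem}

If $L$ has no exponential moment, then $r(\e,s)=\infty$, and no finite radius works for all coefficients bounded by $L$. So the integrability in (A5) is necessary.

\begin{corollary}\label{ldp}
Assume {\rm(A1)--(A6)} with $L\in\mathcal H^\infty$, and let $X^\e$, $\e\in(0,1)$, be solutions of \eqref{spde}. Then each $\cK(s)$ is compact in $C([0,T];H)$, and
\[
\limsup_{\e\to0}\e\log\PP(X^\e\in O)\le-\inf_OI,\qquad
\liminf_{\e\to0}\e\log\PP(X^\e\in G)\ge-\inf_GI
\]
for all measurable $O,G\subset D([0,T];H)$ that are respectively closed and open for $\|\cdot\|_\infty$. In particular, the LDP holds in the Skorokhod topology.
\end{corollary}

\begin{corollary}\label{laplace}
In the setting of Theorem \ref{main}, let $\Psi:D([0,T];H)\to\mathbb R$ be measurable and $\lambda$-Lipschitz for $\|\cdot\|_\infty$, with $\sup\Psi-\inf\Psi\le R$. Then
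\[
\Big|\e\log\EE e^{-\Psi(X^\e)/\e}+\inf(\Psi+I)\Big|\le\lambda Cr(\e,R)+\e\log(2+R/\e).
\]
Under the hypotheses of \cite{WZZ}, the right side is $O(\sqrt\e)$.
\end{corollary}

\begin{remark}
Theorem \ref{main} locates the extreme quantiles of every measurable $1$-Lipschitz functional $\Psi$. With $M(s)=\sup_{\cK(s)}\Psi$, it gives
\[
\PP\big(\Psi(X^\e)>M(s)+\delta\big)\le e^{-s/\e}\le2\,\PP\big(\Psi(X^\e)\ge M(s)-\delta\big).
\]
The level may depend on $\e$. In the moderate deviation range $\e\ll s\ll1$, the natural size of a deviation is $\sqrt s$, and \eqref{rbound} with $\gamma=1$ gives $\delta=o(\sqrt s)$.
\end{remark}

We close the section with some estimates needed below. The notation is that of the proof of Theorem \ref{main}. We shall use the Young inequalities
\begin{equation}\label{young}
ya\le e^y-1+\ell(a),\qquad y|a-1|\le\Phi(y)+\ell(a)\qquad(y,a\ge0),
\end{equation}
and the elementary bound
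\begin{equation}\label{hell}
(\sqrt a-1)^2\le\ell(a).
\end{equation}

\begin{lemma}\label{aux}
\begin{enumerate}
\item[(i)] For measurable $O\subset Z_T$ and $\lambda>0$,
\[
\int_OL|g-1|\,d\nu_T\le\lambda^{-1}\Big(\int_O\Phi(\lambda L)\,d\nu_T+Q(g)\Big).
\]
\item[(ii)] $\int\kappa(\Lambda)g\,d\mu\le1+\cE(g)/p$.
\item[(iii)] If $\cE(g),\cE(g')\le mp$, then $\Delta(g,g')\le2(1+m)\big(1+\|\sqrt g-\sqrt{g'}\|_{L^2(\mu)}\big)$.
\item[(iv)] Let $\PP'$ have intensity $\psi$ with $\EE'\cE(\psi)\le2p$. Let $h$ be predictable with $|h|\le\Lambda$, and put $M_t(h)=\int_0^th\,(dN-\psi\,d\mu)$. Then, $\PP'$-a.s. for all $t$,
\[
\int_0^th\,d\widetilde N=M_t(h)+\int_0^th(\psi-1)\,d\mu .
\]
Moreover, $\EE'\sup_t|M_t(h)|\le10$ and $\EE'\big(\int\Lambda^2dN\big)^{1/2}\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{young} and \eqref{norm}. For (iii), the Cauchy--Schwarz inequality gives
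\[
\Delta(g,g')\le\int_{\{\Lambda>1\}}\Lambda(g+g')\,d\mu+\Big(2\int_{\{\Lambda\le1\}}\Lambda^2(g+g')\,d\mu\Big)^{1/2}\|\sqrt g-\sqrt{g'}\|_{L^2(\mu)},
\]
and both integrals are at most $2(1+m)$ by (ii).

In (iv), $\EE'\int\kappa(\Lambda)\psi\,d\mu\le3$ by (ii). The part of $M(h)$ on $\{\Lambda\le1\}$ is a square integrable martingale, and its expected supremum is at most $2\sqrt3$ by Doob's inequality. The part on $\{\Lambda>1\}$ has expected total variation at most $6$. The same splitting gives $\EE'(\int\Lambda^2dN)^{1/2}\le\sqrt3+3$. The identity holds pathwise for $h1_{Z_n}$. As $n\to\infty$, its three terms converge in $\PP'$-probability, by $\PP'\ll\PP$, the splitting above, and (i), respectively.
\end{proof}

\section{Well-posedness for the skeleton equation}\label{sec4}

\begin{proposition}\label{propskel}
Assume {\rm(A1)--(A6)}. If $Q(g)<\infty$, then \eqref{skel} has a unique solution $Y^g\in C([0,T];H)\cap L^\alpha([0,T];V)$. For every $R'>0$ there is $C$ such that, whenever $\|x\|,Q(g),Q(g')\le R'$,
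\begin{gather}
\|Y^g\|_\infty+\int_0^T\rho_t(Y^g_t)\,dt\le C,\label{apriori}\\
\|Y^g-Y^{g'}\|_\infty^2\le C\sup_t\Big|\int_0^t\la f(Y^g),Y^g-Y^{g'}\ra(g-g')\,d\nu_T\Big|,\label{stab1}\\
\|Y^g-Y^{g'}\|_\infty\le C\int L|g-g'|\,d\nu_T.\label{stab2}
\end{gather}
\end{proposition}

\begin{proof}
(\emph{Step 1}) Put $l_t=\int_ZL|g-1|\,d\nu$ and $q_t=\int_Z\ell(g)\,d\nu$. Both are integrable in $t$, the first by Lemma \ref{aux}(i). Define
\[
B_g(t,v)=\int_Zf(t,v,z)(g(t,z)-1)\,\nu(dz),\qquad\cA_g=\cA+B_g .
\]
By (A5), (A6) and \eqref{young}, $\|B_g(t,v)\|\le l_t(1+\|v\|)$ and
\[
\|B_g(t,u)-B_g(t,v)\|\le\varpi^{-1}(\rho_t(u)+\rho_t(v)+q_t)\|u-v\| .
\]
Hence, for almost every $t$, $\cA_g(t,\cdot)$ is hemicontinuous and
\begin{gather}
2\la\cA_g(t,v),v\ra+\theta\|v\|_V^\alpha\le(F_t+4l_t)(1+\|v\|^2),\label{coer}\\
2\la\cA_g(t,u)-\cA_g(t,v),u-v\ra\le(1+2/\varpi)(\rho_t(u)+\rho_t(v)+q_t)\|u-v\|^2.\label{mono}
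\end{gather}
For any solution, (F1), \eqref{coer} and Gronwall's lemma give \eqref{apriori}. The derivative of $Y^g-Y^{g'}$ is
\[
\cA_{g'}(Y^g)-\cA_{g'}(Y^{g'})+\int_Zf(Y^g)(g-g')\,d\nu .
\]
So (F1), \eqref{mono}, \eqref{apriori} and Gronwall's lemma give \eqref{stab1}. This implies \eqref{stab2} and uniqueness.

(\emph{Step 2}) We first check that $\cA_g(t,\cdot)$ is demicontinuous. Let $v_n\to v$ in $V$, and let $\zeta$ be a weak limit point of the bounded sequence $\cA_g(t,v_n)$. For $w\in V$ and $0<\lambda\le1$, \eqref{mono} gives $\la\zeta-\cA_g(t,v-\lambda w),w\ra\le O(\lambda)$. Hemicontinuity then gives $\zeta=\cA_g(t,v)$.

Let $(e_i)\subset V$ be an orthonormal basis of $H$ whose span is dense in $V$, and put $P_ny=\sum_{i\le n}\la y,e_i\ra e_i$. By Carath\'eodory's theorem and \eqref{coer}, the equations
\[
u_n'=P_n\cA_g(t,u_n),\qquad u_n(0)=P_nx
\]
have solutions on $[0,T]$, which are bounded in $\mathcal W:=L^\alpha([0,T];V)\cap L^\infty([0,T];H)$. Write $G_n:=\cA_g(u_n)=\cA(u_n)+l\,\xi_n$, with $\xi_n$ bounded in $L^\infty([0,T];H)$. Along a subsequence, $u_n$ converges weakly in $L^\alpha([0,T];V)$, $\cA(u_n)\to a$ weakly in $L^{\alpha'}([0,T];V^*)$, and $\xi_n\to\xi$ weakly-$*$. Put $G=a+l\xi$ and $u(t)=x+\int_0^tG\,d\tau$. For each $w\in\mathcal W$,
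\begin{equation}\label{weak}
\int_0^t\la G_n-G,w\ra\,d\tau\to0\quad\text{uniformly in }t,
\end{equation}
because these functions of $t$ converge pointwise and are equicontinuous.

Taking $w=e_i$, we see that $u(t)\in H$ and that $\la u_n(t)-u(t),y\ra\to0$ uniformly in $t$ for each $y\in H$. Thus $u$ is the weak limit of $u_n$, it belongs to $\mathcal W$, and it is continuous in $H$ by (F1). Since $u([0,T])$ is compact in $H$, also $\la u_n(t)-u(t),u(t)\ra\to0$ uniformly in $t$. As in \eqref{weak}, $\int_0^t\la\cA_g(u),u_n-u\ra\,d\tau\to0$ uniformly in $t$.

(\emph{Step 3}) By these convergences and (F1), uniformly in $t$,
\begin{align*}
\|u_n(t)-u(t)\|^2&=\|u_n(t)\|^2-\|u(t)\|^2+o(1)\\
&=2\int_0^t\big(\la G_n,u_n\ra-\la G,u\ra\big)d\tau+o(1)\\
&=2\int_0^t\la\cA_g(u_n)-\cA_g(u),u_n-u\ra\,d\tau+o(1).
\end{align*}
Since $\sup_n\int_0^T\rho_t(u_n)\,dt<\infty$, \eqref{mono} and Gronwall's lemma give $\|u_n-u\|_\infty\to0$. By (F1) again, $\int_0^T\la G_n,u_n\ra\,dt\to\int_0^T\la G,u\ra\,dt$.

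Let $w\in L^\infty([0,T];V)$ and $0<\lambda\le1$. Apply \eqref{mono} to $u_n$ and $u-\lambda w$, integrate, and let $n\to\infty$. We obtain
\[
\lambda\int_0^T\la G-\cA_g(u-\lambda w),w\ra\,dt\le C_w\lambda^2 .
\]
Divide by $\lambda$ and let $\lambda\to0$, using hemicontinuity and dominated convergence. Since $w$ is arbitrary, $G=\cA_g(u)$. Thus $u$ solves \eqref{skel}.
\end{proof}

\section{The verification of (FW1)}\label{sec5}

\begin{proposition}
Claim {\rm(FW1)} holds.
\end{proposition}

\begin{proof}
(\emph{Step 1}) Let $\Omega_1=\{\cE(\psi)\le40p\}$, so that $\PP'(\Omega_1^c)\le1/20$. Put
\[
\sigma_1=T\wedge\inf\Big\{t:\int_0^t\ell(\psi)\,d\mu>40p\Big\}.
\]
Let $\bar\psi$ equal $\psi$ up to time $\sigma_1$ and $1$ afterwards. Then $Q(\bar\psi)\le40s$ for every $\omega$, and $\bar\psi=\psi$ on $\Omega_1$. Let $Y=Y^{\bar\psi}$. By \eqref{stab2} on $[0,t]$, $Y_t$ is a Lipschitz function of $L(\bar\psi-1)1_{[0,t]}\in L^1(\nu_T)$. Hence $Y$ is adapted. Below we apply (F1) under $\PP$; the resulting inequalities also hold $\PP'$-a.s.

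(\emph{Step 2}) Define
\[
h_1=\frac{\e\la X_-,f(X_-)\ra}{2r(1+\|X_-\|^2)},\qquad\text{so that }|h_1|\le\Lambda .
\]
Apply \eqref{concave} to $X$ with $\chi(y)=\log(1+y)$. By (A3), (A5) and Lemma \ref{aux}(iv),
\begin{align*}
\log(1+\|X_t\|^2)+\theta\int_0^t\frac{\|X\|_V^\alpha}{1+\|X\|^2}\,d\tau
\le{}&\log(1+R^2)+\|F\|_{L^1}+4rM_t(h_1)\\
&+4\int L|\psi-1|\,d\nu_T+2r^2\int\Lambda^2dN .
\end{align*}
Let $\Omega_2=\{\sup_t|M_t(h_1)|\le200,\ \int\Lambda^2dN\le10^4\}$. Lemma \ref{aux}(iv) gives $\PP'(\Omega_2^c)\le1/10$. By \eqref{rbound} with $\gamma=1$, we have $r\le C_L(1+R)$. Together with Lemma \ref{aux}(i), this bounds the right side by a constant on $\Omega_1\cap\Omega_2$. Therefore
\begin{equation}\label{Xbound}
\|X\|_\infty+\int_0^T\rho_t(X_t)\,dt\le C_2\qquad\text{on }\Omega_1\cap\Omega_2 .
\end{equation}

(\emph{Step 3}) Put $U=X-Y$, $W=(r^2+\|U\|^2)^{1/2}$, $C_3=1+C_2$, and
\[
\sigma_2=T\wedge\inf\{t:\|X_t\|>C_2\},\qquad
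h_2=1_{(0,\sigma_2]}\frac{\e\la U_-,f(X_-)\ra}{C_3\,r\,W_-}.
\]
Then $|h_2|\le\Lambda$. Apply \eqref{concave} to $U$ with $\chi(y)=(r^2+y)^{1/2}$. Since $W\ge r$, for $t\le\sigma_2$ we get
\[
W_t\le r+\int_0^t\frac{\la\cA(X)-\cA_{\bar\psi}(Y),U\ra}W\,d\tau+C_3r\int_0^th_2\,d\widetilde N+\frac{C_3^2r}2\int\Lambda^2dN .
\]
On $\Omega_1\cap\Omega_2$ we have $\sigma_2=T$ and $\bar\psi=\psi$, and Lemma \ref{aux}(iv) gives
\[
C_3r\int_0^th_2\,d\widetilde N=C_3rM_t(h_2)+\int_0^t\frac{\la B_\psi(X),U\ra}W\,d\tau .
\]
Let $\Omega_3=\{\sup_t|M_t(h_2)|\le200\}$, so that $\PP'(\Omega_3^c)\le1/20$. On $\Omega_1\cap\Omega_2\cap\Omega_3$,
\begin{equation}\label{W}
W_t\le(1+200C_3+5000C_3^2)\,r+\int_0^t\frac{\la\cA_\psi(X)-\cA_\psi(Y),U\ra}W\,d\tau .
\end{equation}
By \eqref{mono}, the integrand is at most $C\big(\rho_\tau(X)+\rho_\tau(Y)+\int_Z\ell(\psi)\,d\nu\big)W$. By \eqref{apriori}, \eqref{Xbound} and Gronwall's lemma, $\sup_tW_t\le C_1r$ on this event. Its $\PP'$-probability is at least $4/5$.
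\end{proof}

\begin{remark}\label{additive}
Suppose the drift is monotone and the noise is additive, as in the last part of Theorem \ref{main}. Then the left side of \eqref{mono} is nonpositive, so \eqref{stab1} and \eqref{stab2} hold with $C=2$ for all data. The bound \eqref{Xbound} is not needed: in Step 3 take $\sigma_2=T$ and $C_3=1$, and note that the integral in \eqref{W} is nonpositive. Thus $C_0$ and $C_1$ are absolute, for all $\e$, $s$ and $x$.
\end{remark}

\section{The verification of (FW2)}\label{sec6}

This is the central step. It concerns only the Poisson random measure, and uses no property of $\Lambda$ other than \eqref{norm}.

\begin{proposition}
Claim {\rm(FW2)} holds.
\end{proposition}

\begin{proof}
(\emph{Step 1: the mean cost}) Put $w=\log\psi\in[-\infty,\infty)$ and $h_n=1_{Z_n}\max\{-n,\min\{w,n\}\}$. Since $d\PP'/d\PP\le e^p$, the variable $N([0,T]\times Z_n)$ is $\PP'$-integrable. Define
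\begin{equation}\label{Xin}
\begin{split}
\Xi_n&=\int h_n\,dN-\int(e^{h_n}-1)\,d\mu\\
&=\int(h_n\psi-e^{h_n}+1)\,d\mu+\int h_n\,(dN-\psi\,d\mu).
\end{split}
\end{equation}
By (F3) under $\PP$, we have $\EE'e^{\Xi_n}\le e^p$. Hence $\EE'\Xi_n\le p$ by Jensen's inequality. The last integral in \eqref{Xin} has $\PP'$-mean zero. The function $h_n\psi-e^{h_n}+1$ is nonnegative and increases to $\ell(\psi)$. Therefore $\EE'\cE(\psi)\le p$.

If $p\le1$, take $g=1$ on the event $\{\cE(\psi)\le2p\}$. Lemma \ref{aux}(iii) and \eqref{hell} give $\Delta(\psi,1)\le6(1+\sqrt2)$ there, and we are done. From now on $p>1$.

(\emph{Step 2: decomposition into scales}) Define predictable sets
\[
O_k=\{w>p\kappa(\Lambda)/2,\ 4^k<w\le4^{k+1}\}\quad(k\ge1),\qquad O_0=Z_T\setminus\bigcup_{k\ge1}O_k .
\]
All sums below run over $k\ge1$. Under $\PP'$ the set $\{\psi=0\}$ carries no points of $N$, and we omit it from integrals against $N$ and $\psi\mu$.

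If $w\le4$, then $w^2\psi\le c\,\ell(\psi)$. If $0\le w\le p\kappa(\Lambda)/2$, then $w^2\psi\le e^{2w}-1\le e^{p\kappa(\Lambda)}-1$. So, by \eqref{norm}, the stochastic integral
\[
M^0=\int_{O_0}w\,(dN-\psi\,d\mu)
\]
satisfies $\EE'|M^0|^2\le cp$. For $k\ge1$ put
\[
a_k=\int_{O_k}w\psi\,d\mu,\qquad n_k=\int_{O_k}w\,dN .
\]
Since $\ell(\psi)\ge(w-1)\psi$,
\begin{equation}\label{ak}
\int_{O_k}\ell(\psi)\,d\mu\ge(1-4^{-k})a_k,\qquad\text{and so}\qquad\sum a_k\le2\cE(\psi).
\end{equation}
We pass to the limit in \eqref{Xin} by dominated convergence, in $L^2(\PP')$ for the martingale part on $O_0$ and in $L^1(\PP')$ for the other terms. This gives
\[
\Xi_n\to\Xi:=\cE(\psi)+M^0-\sum(a_k-n_k).
\]
By Fatou's lemma, $\EE'e^{\Xi-p}\le1$.

(\emph{Step 3: fluctuations}) The It\^o isometry and \eqref{ak} give
\[
\EE'\sum4^{-k}(a_k-n_k)^2\le4\,\EE'\sum a_k\le8p .
\]
Apply (F3) under $\PP'$ with $h=-4^{-k-1}w1_{O_k}$. Since $1-e^{-y}\ge y/2$ on $[0,1]$,
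\[
\EE'\exp\Big(\frac{a_k-2n_k}{8\cdot4^k}\Big)\le1 .
\]
Hence $\EE'(a_k-2n_k)^+\le\min\{8\cdot4^k,2p\}$. Splitting the sum at $4^k=p$, we obtain
\[
\EE'\sum2^{-k}(a_k-2n_k)^+\le c\sqrt p .
\]
Now apply Markov's inequality to these two sums and to $\cE(\psi)$, $|M^0|^2$ and $e^{\Xi-p}$. Since $p>1$, there is an absolute constant $K\ge1$ such that, with $\PP'$-probability at least $1/2$,
\begin{gather}
\cE(\psi)\le Kp,\qquad\cE(\psi)\le p+K\sqrt p+\sum(a_k-n_k),\label{good1}\\
a_k-n_k\le K2^k\sqrt p\quad(k\ge1),\qquad\sum2^{-k}(a_k-2n_k)^+\le K\sqrt p .\label{good2}
\end{gather}
Fix such an $\omega$. The rest of the proof is deterministic.

(\emph{Step 4: allocating the excess cost}) We construct numbers $u_k$, the amounts of cost to be removed at the different scales, such that
\begin{equation}\label{uk}
0\le u_k\le a_k,\qquad\sum u_k\ge\sum(a_k-n_k),\qquad\sum2^{-k}u_k\le5K\sqrt p .
\end{equation}
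Put $b_k=(a_k-2n_k)^+$ and $d_k=(a_k-n_k)^+-b_k$. Considering the cases $a_k\le n_k$, $n_k<a_k\le2n_k$ and $a_k>2n_k$, and using \eqref{good2}, we find
\[
b_k+2d_k\le a_k,\qquad0\le d_k\le K2^k\sqrt p .
\]
The series $\sum d_k$ converges by \eqref{ak}. Let $j$ be the largest index with $\sum_{k\ge j}2^{-k}d_k\ge K\sqrt p$, and let $j=1$ if there is none. Each term of this sum is at most $K\sqrt p$, so in both cases
\[
\sum_{k\ge j}2^{-k}d_k\le2K\sqrt p .
\]
Moreover, $\sum_{k<j}d_k\le\sum_{k\ge j}d_k$. This is trivial for $j=1$, and for $j>1$ we have
\[
\sum_{k<j}d_k\le2^jK\sqrt p\le2^j\sum_{k\ge j}2^{-k}d_k\le\sum_{k\ge j}d_k .
\]
Thus $u_k=b_k+2d_k1_{\{k\ge j\}}$ satisfies $\sum u_k\ge\sum(b_k+d_k)$, and \eqref{uk} follows.

(\emph{Step 5: the new control}) Put $\lambda_k=u_k/a_k\in[0,1]$, with $0/0=0$. Define $g_0=\psi$ on $O_0$ and $g_0=(1-\lambda_k)\psi+\lambda_k$ on $O_k$. By convexity, $\ell(g_0)\le(1-\lambda_k)\ell(\psi)$ on $O_k$. So $\cE(g_0)\le Kp$, and \eqref{ak}, \eqref{good1} and \eqref{uk} give
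\[
\cE(g_0)\le\cE(\psi)-\sum(1-4^{-k})u_k\le p+6K\sqrt p .
\]
On $O_k$ we have $\kappa(\Lambda)<2w/p$ and $w>4^k$. Therefore
\[
\Lambda\le\sqrt{\kappa(\Lambda)}+\kappa(\Lambda)\le w\Big(\frac{2^{1-k}}{\sqrt p}+\frac2p\Big)\qquad\text{on }O_k.
\]
Since $|\psi-g_0|\le\lambda_k\psi$ on $O_k$, and $\sum u_k\le\sum a_k\le2Kp$, it follows that
\[
\Delta(\psi,g_0)\le\sum u_k\Big(\frac{2^{1-k}}{\sqrt p}+\frac2p\Big)\le14K .
\]
Finally, let $\vartheta=p/(p+6K\sqrt p)$ and $g=1+\vartheta(g_0-1)$. By convexity, $\cE(g)\le\vartheta\cE(g_0)\le p$. By Lemma \ref{aux}(iii) and \eqref{hell},
\[
\Delta(g_0,g)=(1-\vartheta)\Delta(g_0,1)\le\frac{6K}{\sqrt p}\cdot2(1+K)\big(1+\sqrt{Kp}\big)\le c .
\]
Hence $\Delta(\psi,g)\le14K+c$, which is an absolute constant.
\end{proof}

\section{The verification of (FW3)}\label{sec7}

\begin{proposition}
Claim {\rm(FW3)} holds.
\end{proposition}

\begin{proof}
Let $\hat g=\max\{1/n,\min\{g,n\}\}$ on $[0,T]\times Z_n$, and $\hat g=1$ elsewhere. Then $\hat g$ lies between $1$ and $g$, so $q:=\cE(\hat g)\le\cE(g)$. Since $\Delta(g,1)<\infty$, dominated convergence allows us to fix $n$ with $\Delta(g,\hat g)\le1$. For $\lambda\in[0,1]$ put $\psi_\lambda=\hat g^{1-\lambda}$ and
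\[
J(\lambda)=\int\psi_\lambda\,\ell(\hat g/\psi_\lambda)\,d\mu=\int\big(\lambda\hat g\log\hat g-\hat g+\psi_\lambda\big)\,d\mu .
\]
The function $J$ is continuous, with $J(0)=0$ and $J(1)=q$. If $q\le2$, take $\lambda=1$. Otherwise choose $\lambda\in(0,1)$ with $J(\lambda)=2$.

Let $\psi=\psi_\lambda$. It lies between $1$ and $\hat g$, so $\cE(\psi)\le q$. By \eqref{hell}, $\|\sqrt{\hat g}-\sqrt\psi\|^2_{L^2(\mu)}\le J(\lambda)\le2$. Lemma \ref{aux}(iii) now gives $\Delta(g,\psi)\le1+6(1+\sqrt2)$.

Put $\Xi=\int\log\psi\,dN-\int(\psi-1)\,d\mu$ and $d\PP'=e^\Xi d\PP$. By (F3), $\PP'$ is a probability measure with intensity $\psi$. If $\lambda=1$, then $\Xi=0\le q$. Otherwise let $\eta=\lambda/(1-\lambda)$, so that $\psi^{1+\eta}=\hat g$. By (F3) again,
\begin{align*}
\EE'e^{\eta\Xi}=\EE e^{(1+\eta)\Xi}&=\exp\int\big(\hat g-1-(1+\eta)(\psi-1)\big)\,d\mu\\
&=\exp\big(\eta q-(1+\eta)J(\lambda)\big).
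\end{align*}
Hence $\PP'(\Xi>q)\le e^{-2}<1/4$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Consequences and optimality}\label{sec8}

\begin{proof}[Proof of Corollary \ref{ldp}]
Fix $s>0$, take $R\ge\max\{1,s,\|x\|\}$, and put $\delta_\e=Cr(\e,s)$. By Lemma \ref{lemr}, $\delta_\e\to0$.

We use a packing argument known from the Gaussian setting \cite{KuL}. Suppose that $\phi_1,\dots,\phi_n\in\cK(s)$ have mutual distances larger than $2\delta_\e$. The events $\{\|X^\e-\phi_i\|_\infty\le\delta_\e\}$ are disjoint, so \eqref{L} gives $n\le2e^{s/\e}$. Thus $\cK(s)$ is totally bounded.

To see that it is closed, let $\phi_n\in\cK(s)$ converge uniformly to $\phi$. Write $\phi_n=Y^{g_n}$ with $Q(g_n)\le s+1/n$. The $g_n$ are uniformly integrable on each $[0,T]\times Z_j$. So a subsequence converges weakly in $L^1$ on each of these sets to some $g\ge0$, and $Q(g)\le s$ by convexity and lower semicontinuity.

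Let $h=\la f(Y^g),Y^g-\phi\ra$, so that $|h|\le CL$. We claim that $\int_0^th(g-g_n)\,d\nu_T\to0$ uniformly in $t$. On $\{z\in Z_j,\ L\le j\}$, convergence for fixed $t$ is weak convergence. The contribution of the complement is small uniformly in $n$, by Lemma \ref{aux}(i) with $\lambda$ large and then $j$ large. The same lemma with $O=[t,t']\times Z$ gives equicontinuity in $t$, and the claim follows. By \eqref{stab1} and Lemma \ref{aux}(i),
\[
\|Y^g-\phi_n\|_\infty^2\le C\sup_t\Big|\int_0^th(g-g_n)\,d\nu_T\Big|+C\|\phi_n-\phi\|_\infty\to0 .
\]
So $\phi=Y^g\in\cK(s)$, and $\cK(s)$ is compact.

If $O$ is closed and $0<s<\inf_OI$, then $O$ has positive distance from $\cK(s)$. By \eqref{U}, $\PP(X^\e\in O)\le e^{-s/\e}$ for small $\e$. If $G$ is open and $\phi\in G\cap\cK(s)$, then \eqref{L} gives $\PP(X^\e\in G)\ge\frac12e^{-I(\phi)/\e}$ for small $\e$. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{laplace}]
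Put $m=\inf(\Psi+I)$ and $\delta=Cr(\e,R)$. Since $I(Y^1)=0$ and $\Psi(Y^1)\le\inf\Psi+R$, the infimum may be restricted to $\cK(R)$. Hence \eqref{L} gives
\[
\EE e^{-\Psi(X^\e)/\e}\ge\tfrac12e^{-(m+\lambda\delta)/\e}.
\]
For the other direction let
\[
S=R\wedge\inf\{s>0:\dist(X^\e,\cK(s))\le\delta\}.
\]
By \eqref{U} and the monotonicity of $r(\e,\cdot)$, we have $\PP(S>s)\le e^{-s/\e}$ for $0<s<R$. Therefore $\EE e^{S/\e}\le1+R/\e$. Also, $\Psi(X^\e)\ge m-S-\lambda\delta$. For $S<R$ this follows from the Lipschitz property, and for $S=R$ from $m\le\inf\Psi+R$. Thus
\[
\EE e^{-\Psi(X^\e)/\e}\le(1+R/\e)\,e^{-(m-\lambda\delta)/\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Put $\varrho=4\delta<r(\e,s)$ and $p=s/\e$. By \eqref{radius} and monotone convergence, there is $n$ such that $L'=\min\{L,n\}1_{Z_n}$ and $h=\kappa(\e L'/\varrho)$ satisfy $\int(e^{ph}-1)\,d\mu>p$. For $g_0=e^{ph}$ we then have
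\[
p\int hg_0\,d\mu=\cE(g_0)+\int(g_0-1)\,d\mu>\cE(g_0)+p .
\]
Let $m=1+\cE(g_0)/p$ and $g=1+(g_0-1)/m$. By convexity $\cE(g)\le p$. Since $g\ge g_0/m$, we also have $\int hg\,d\mu>1$.

Choose $d$ with $d^{-1/2}\int L'g\,d\nu_T\le\varrho/10$. Let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$, and define
\[
f(t,z,i)=\frac12\Big(\frac\varrho\e\,h(t,z)\,e_0+L'(t,z)\,e_i\Big).
\]
Since $\kappa(y)\le y$, we have $\|f\|\le L$. Regard $g$ as a control that does not depend on $i$, and let $\phi=Y^g\in\cK(s)$. Then
\[
X^\e_T-\phi_T=\e\int f\,(dN-g\,d\mu).
\]
If $\int h\,dN\le1/2$, the $e_0$-coordinate of this vector has modulus larger than $\varrho/4$. Suppose instead that $\int h\,dN>1/2$. All jumps have nonnegative coordinates, and $\kappa(y)\le y^2$. So the projection of the vector onto the span of $e_1,\dots,e_d$ has norm at least
\[
\frac12\Big(\int(\e L')^2dN\Big)^{1/2}-\frac\varrho{20}\ge\frac\varrho2\Big(\int h\,dN\Big)^{1/2}-\frac\varrho{20}>\frac\varrho4 .
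\]
In both cases $\|X_T^\e-\phi_T\|>\delta$.
\end{proof}

Theorem \ref{opt} concerns the lower bound. The following examples, all with $T=1$, address the upper bound, the Laplace principle and the constant.

\begin{remark}[The upper bound]
Let $H=\mathbb R$, $\cA=0$ and $f=L(z)$, where $\nu(L>y)=e^{-y^\gamma}$ for $y\ge0$ and $\gamma\in[1,2]$. Let $\e\le\min\{s,1/2\}$ and $\delta=\frac12\e^{1-1/\gamma}s^{1/\gamma}$. The number of jumps of $X^\e$ larger than $2\delta$ is Poisson with mean $\e^{-1}e^{-s/\e}$. Since the paths in $\cK(s)$ are continuous,
\[
\PP\big(\dist(X^\e,\cK(s))>\delta\big)\ge1-\exp(-2e^{-s/\e})>e^{-s/\e}.
\]
So the power of $\e$ in \eqref{rbound} is also optimal for \eqref{U}, for one fixed equation and each fixed $s$. The case $\gamma=2$ satisfies the hypotheses of \cite{WZZ} and gives the order $\sqrt\e$. We do not claim that $r(\e,s)$ is optimal for \eqref{U} alone when the tail of $L$ is irregular.
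\end{remark}

\begin{remark}[The Laplace principle]
Let $\nu$ be the uniform distribution on $\{1,\dots,d\}$, with $d\ge\e^{-2}$. Take $f(i)=e_i\in\mathbb R^d$, $\cA=0$, $x=0$ and $\Psi(\phi)=\min\{\|\phi_1\|,1\}$. Then $\inf(\Psi+I)=0$ and $\|X^\e_1\|\ge\e(\sqrt n-1)$, where the number $n$ of jumps is Poisson with mean $1/\e$. Since $\PP(n<1/(2\e))\le e^{-1/(8\e)}$,
\[
-\e\log\EE e^{-\Psi(X^\e)/\e}\ge-\e\log\big(e^{1-1/\sqrt{2\e}}+e^{-1/(8\e)}\big)\sim\sqrt{\e/2}.
\]
The constant in Corollary \ref{laplace} does not depend on $d$. So the order $\sqrt\e$ cannot be improved uniformly over the class of equations.
\end{remark}

\begin{remark}[The dependence on the level]
For multiplicative noise, $C$ must depend on the bound for $s$. Take $Z$ to be a point of mass one, $H=\mathbb R$, $\cA=0$, $f(v)=v$ and $x=\e=1$. Then $X_1^\e$ takes values in $\{2^n/e:n\ge0\}$. The constant control $g=\log(3\cdot2^{n-1})$ leads to $Y^g_1=3\cdot2^{n-1}/e$, which is at distance $2^{n-1}/e$ from this set. Its cost is $s=O(n\log n)$, and $r(1,s)=O(\sqrt s)$ by \eqref{rbound}.
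\end{remark}

\end{document}
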